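\documentclass[journal,12pt,onecolumn]{IEEEtran}

\usepackage{amsthm,amsmath,amssymb,mathtools,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\ksph}{k_t^{\mathrm{sph}}}
\newcommand{\klin}{k_t^{\mathrm{Lin}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Near-Optimal Generalized Covering Codes\\ of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Shangguan, and Wei determined, for each fixed order $t$, the optimal
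asymptotic rate of $q$-ary codes whose $t$-th covering radius is at most
$\rho n$. We remove the assumption that the order is fixed and bound the
distance to the sphere-covering bound, with constants depending only on $q$
and $\rho$. Over every alphabet, and for all $n$ and $t$, the least value of
$\log_q|C|$ exceeds this bound by at most $t^{-1}\log_qn+O(1)$. When
$t/\log n\to\infty$ and $t/n\to0$, the excess tends to zero, so the optimal
number of codewords is determined up to a factor $1+o(1)$. Over every finite
field, and again for all $n$ and $t$, linear codes come within
$O(\log(2+n/t))$ dimensions of the bound.

The unrestricted result uses a weighted form of Janson's inequality. For the
linear result, we construct a block-triangular parity-check matrix with
geometrically growing blocks. The construction maintains many solutions for
every syndrome and trades their weight against their linear independence.
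\end{abstract}

\begin{IEEEkeywords}
generalized covering radius, football-pool problem, linear codes,
sphere-covering bound, Janson's inequality, Kakeya sets
\end{IEEEkeywords}

\section{Introduction}

A $q$-ary code $C$ of length $n$ has $t$-th covering radius $R_t(C)\leq r$ if
any $t$ words can be turned into codewords by changing entries in one common
set of $r$ coordinates. For $t=1$ this is the classical covering radius
\cite{chll}. Elimelech, Firer, and Schwartz \cite{efs} introduced the higher
radii for linear codes. In their application, $t$ is the number of linear
queries that a database answers together, and $r$ is the number of stored
symbols it reads. Elimelech and Schwartz \cite{es} studied codes that need
not be linear, under the name of the order-$t$ football-pool problem.

Let $k_t(n,r,q)$ be the least value of $\log_q|C|$ subject to $R_t(C)\leq r$,
and let $\klin(n,r,q)$ be the same minimum over linear codes. Both are at
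least the sphere-covering bound
\[
\ksph(n,r,q):=n-\frac1t\log_qV_t(n,r),\qquad
V_t(n,r):=\sum_{i=0}^{r}\binom ni(q^t-1)^i .
\]
Fix $\rho\in(0,1)$ and put $r=\lfloor\rho n\rfloor$. If $\rho<1-q^{-t}$, then
Stirling's formula gives
\begin{equation}\label{eq:stirling}
\ksph(n,r,q)=n\bigl(1-H_{q^t}(\rho)\bigr)+\frac1{2t}\log_qn+O(1),
\end{equation}
where $H_Q$ is the $Q$-ary entropy function.

For $t=1$, the Stein--Lov\'asz theorem \cite{stein,lovasz} attains the
sphere-covering bound up to $\log_qn+O(1)$, and Cohen and Frankl \cite{cf}
attained its rate with linear codes; see \cite{doron} for recent results on
random linear codes. Elimelech and Schwartz \cite{es} determined the
unrestricted rate for $t=2$. Li, Shangguan, and Wei \cite{lsw} then showed
that, for every fixed $t$, both $k_t$ and $\klin$ equal $\ksph+o(n)$. For
linear codes and rational $\rho$, their error is $O(\log n)$, with a constant
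that depends on $t$.

The hierarchy of covering radii extends to orders proportional to $n$, and
the sphere-covering bound has been applied throughout that range
\cite{ys,amnt}. The constructions of \cite{lsw}, however, need $t$ to be
small. Their type-class estimate loses a factor $(n+1)^{q^t}$, and their
alteration adds about $t\log n$ dimensions. For comparison, the trivial code
of dimension $n-r$ is within $n/t$ of the bound, so the alteration alone uses
up the possible saving once $t$ is of order $\sqrt{n/\log n}$.

We prove bounds that hold for every order. In both theorems, the implied
constants depend only on $q$ and $\rho$. The first concerns arbitrary codes.

\begin{theorem}\label{thm:unrestricted}
Fix an integer $q\geq2$ and $\rho\in(0,1)$, and let $r=\lfloor\rho n\rfloor$.
For all $n,t\geq1$,
\[
0\leq k_t(n,r,q)-\ksph(n,r,q)\leq\frac{\log_qn}{t}+O(1).
\]
If $t/\log n\to\infty$ and $t/n\to0$, then this difference tends to zero, and
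the least size of a code with $R_t(C)\leq r$ is
\[
(1+o(1))\,q^{n-r}\binom nr^{-1/t}.
\]
\end{theorem}

In particular, the order-$t$ football-pool number is determined up to a
constant factor for all $t\geq\log n$. Our main result concerns linear codes.

\begin{theorem}\label{thm:linear}
Fix a prime power $q$ and $\rho\in(0,1)$, and let $r=\lfloor\rho n\rfloor$.
For all $n,t\geq1$,
\[
0\leq\klin(n,r,q)-\ksph(n,r,q)\leq O\bigl(\log(2+n/t)\bigr).
\]
\end{theorem}

Thus the loss is only the logarithm of the loss $n/t$ of the trivial code.
By \eqref{eq:stirling}, the formula
$\klin=n(1-H_{q^t}(\rho))+O(\log n)$ holds with a single constant for all
orders satisfying $\rho<1-q^{-t}$, and the order of this uniform error term
is optimal. We do not determine whether linear codes also attain the error
$t^{-1}\log_qn+O(1)$ of Theorem~\ref{thm:unrestricted}.

\subsection{Proof overview}

Each proof treats the orders $t=O(\log n)$ separately. For these orders we
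follow the plan of \cite{lsw}, namely Janson's inequality or the second
moment applied to a restricted family of errors. We replace their exact-type
family by one that occupies a constant fraction of the ball, using a
quantitative version of the entropy gap in \cite[Appendix]{lsw}.

\paragraph{The Unrestricted Proof}
One random code serves all $t$ rows. For large orders, we choose a set of
error-free coordinates and ask for a codeword in each subcube that the target
determines on this set. Weights in Janson's inequality allow different rows
to determine the same subcube. The fact that a union bound costs only its
$t$-th root in the size also underlies the random universal sets of Alon,
Bukh, and Sudakov \cite{abs}.

\paragraph{The Linear Proof}
For small orders, we complete an almost-covering by means of a Kakeya bound,
as Ordentlich, Regev, and Weiss \cite{orw} did for lattices. For large
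orders, there are $q^{\Theta(tn)}$ targets, whereas Chebyshev's inequality
gives failure probability only $q^{-\Theta(t)}$ at a bounded cost in
dimension. We close this gap in two steps.

First, leaving one coordinate unused costs only $O(1/t)$ dimensions. We can
therefore reserve $O(t)$ coordinates and use only those that are favorable
for the target. This lowers the failure probability to $q^{-\Theta(t^2)}$.
Second, we build the code block by block. If the earlier blocks supply
$\Theta(n/t)$ solutions with linearly independent rows, then a random
coupling gives the next block that many independent attempts. Some targets
do not admit such solutions, because some of their rows vanish on the earlier
blocks. For these targets the effective order is smaller, and the weight
saved pays for the missing independence.

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:family}
constructs the error family. Sections~\ref{sec:unrestricted}
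and~\ref{sec:linear} prove the two theorems, and
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

The alphabet is an abelian group $G_q$ of order $q$, taken to be $\F_q$ for
linear codes. The weight $\wt(\mathbf e)$ of a matrix is its number of nonzero
columns. Thus $R_t(C)\leq r$ means that every target
$\mathbf v\in G_q^{t\times n}$ can be written as $\mathbf c+\mathbf e$, where
the rows of $\mathbf c$ lie in $C$ and $\wt(\mathbf e)\leq r$. If
$C=\{x:xH=0\}$, where $H\in\F_q^{n\times m}$ has rank $m$, this says that
every $S\in\F_q^{t\times m}$ equals $\mathbf eH$ for some $\mathbf e$ of
weight at most $r$. The support of a subspace is the union of the supports of
its words, and $[b]=\{1,\ldots,b\}$.

Put $h(x):=-x\log_qx-(1-x)\log_q(1-x)$. When $x/y$ is bounded away from $0$
and $1$, we have $\log_q\binom yx=yh(x/y)-O(\log y)$, and changing $x$ or $y$
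by one changes $\log_q\binom yx$ by $O(1)$. We also use the standard bound
\begin{equation}\label{eq:rank}
\Prob[\rank B\leq d]\leq4q^{-(a-d)(a'-d)}\qquad(0\leq d\leq\min\{a,a'\})
\end{equation}
for a uniform matrix $B\in\F_q^{a\times a'}$. It follows from a union bound
over the at most $4q^{d(a'-d)}$ subspaces of dimension $d$.

\paragraph{Two Reductions}
Since $V_t(n,r)\leq\binom nrq^{tr}$,
\begin{equation}\label{eq:sph}
\ksph(n,r,q)\geq n-r-\frac1t\log_q\binom nr\geq n-r-\frac nt.
\end{equation}
The code $G_q^{n-r}\times\{0\}^r$ therefore gives the inequalities of both
theorems when $n/t$ is bounded. If $\rho\geq1-q^{-t}$, the repetition code
gives them, because some column value occurs at least $n/q^t$ times in any
target. We may thus assume that $n/t$ is sufficiently large and that
\[
2\eps\leq\rho\leq1-q^{-t}-2\eps,
\]
where $\eps>0$ depends only on $q$ and $\rho$.

\paragraph{Janson's Inequality and Kakeya Sets}

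\begin{lemma}\label{lem:janson}
Let $C$ contain each element of a finite set independently with probability
$p$. Let $E,E'$ be independent, identically distributed, nonempty random
subsets of that set, and put
\[
\Theta:=\Exp\bigl[p^{-|E\cap E'|}\ind_{\{E\cap E'\neq\emptyset\}}\bigr].
\]
Then $C$ contains no possible value of $E$ with probability at most
$e^{-1/(2\Theta)}$.
\end{lemma}

\begin{proof}
For an indexed family of sets, Janson's inequalities
\cite[Theorems~8.1.1 and~8.1.2]{as} bound the probability of containing no
member by $\exp(-\mu^2/(2\overline\Delta))$. Here $\mu$ is the expected number
of members contained in $C$, and $\overline\Delta$ sums the joint
probabilities over ordered intersecting pairs, including the diagonal. Repeat
each set $B$ a number of times proportional to $\Prob[E=B]p^{-|B|}$, using
rational approximations. Then $\overline\Delta/\mu^2$ tends to $\Theta$.
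\end{proof}

\begin{lemma}[{\cite[Theorem~1]{klss}}]\label{lem:kakeya}
Let $1\leq d\leq m$. If $U\subseteq\F_Q^m$ contains a translate of every
$d$-dimensional subspace, then $|U|\geq(1+(Q-1)Q^{-d})^{-m}Q^m$.
\end{lemma}

\section{A Typical Error Family}\label{sec:family}

\begin{lemma}\label{lem:family}
There is $c=c(q,\eps)>0$ with the following property. Let $n$ be large, let
$t\leq(\ln n)^2$ and $\eps\leq r/n\leq1-q^{-t}-\eps$, and put $V=V_t(n,r)$.
There is a family $\mathcal E\subseteq G_q^{t\times n}$ of at least $cV$
matrices of weight $r$ such that, for $1\leq j<t$, at most
\[
V^{1-j/t}q^{-cn/t}
\]
members take prescribed values on $j$ prescribed rows. Over $\F_q$, the same
bound holds for the members with a prescribed value of $U\mathbf e$, for every
$U\in\F_q^{j\times t}$ of rank $j$.
\end{lemma}

\begin{proof}
Put $\lambda=(r/n)/(1-q^{-t})\in[\eps,1-\eps]$. Let $X\in G_q^t$ be uniform
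with probability $\lambda$ and zero otherwise. Entropies are taken to base
$q$. By exchangeability, the numbers $a_i=H(X_i\mid X_1,\ldots,X_{i-1})$ are
nonincreasing. For $t\geq2$, the law of $(X_1,X_2)$ depends only on $q$ and
$\lambda$, and the events $X_1\neq0$ and $X_2\neq0$ have covariance
$\lambda(1-\lambda)(1-1/q)^2>0$. By compactness,
$a_1-a_2=I(X_1;X_2)\geq c_0(q,\eps)>0$. Hence, for $1\leq j<t$,
\[
H(X_1,\ldots,X_j)-\frac jtH(X)
=\frac1t\sum_{i\leq j<i'}(a_i-a_{i'})\geq\frac{c_0}t .
\]

Let $\mathbf e$ have $n$ independent columns distributed as $X$. For each of
the at most $tq^{t^2}$ maps $U$ in the statement, including the row
selections, $UX$ has the law of $(X_1,\ldots,X_j)$. All its point masses are
at least $\eps q^{-t}$. By Hoeffding's inequality, except with probability
$tq^{t^2}e^{-\Omega(n/t^4)}=o(1/n)$, every $U\mathbf e$ takes a value whose
probability is at most $q^{-njH(X)/t-c_0n/(2t)}$. Let $\mathcal E$ consist of
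the matrices of weight $r$ with this property.

Each matrix of weight $r$ has probability $q^{-nH(X)}$, and together they
have probability at least $1/(n+1)$. Thus $\mathcal E$ contains at least half
of them, and $q^{nH(X)}\leq(n+1)V$. The number of members with a prescribed
value of $U\mathbf e$ is at most $((n+1)V)^{1-j/t}q^{-c_0n/(2t)}$. Finally,
each term of the sum defining $V$ is at least $1+2\eps$ times the previous
one, so the matrices of weight $r$ form a constant fraction of the ball.
\end{proof}

\section{The Unrestricted Case}\label{sec:unrestricted}

Let $C$ contain every word independently with probability $p$. It suffices to
cover targets with distinct rows $v_1,\ldots,v_t$, since a repeated row can be
replaced by a new word. Let $K$ be a large constant.

\subsection{Small Orders}

Suppose that $t\leq K\ln n$. Put $V'=V_t(n-t,r)\geq e^{-O(t)}V_t(n,r)$ and
$p=(Atn/V')^{1/t}$, where $A$ is a large constant. Given a target, choose $t$
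coordinates on which its rows are pairwise distinct. Such a set exists
because one can keep adding a coordinate that separates two rows not yet
separated. Place the family $\mathcal E$ of Lemma~\ref{lem:family} on the
other $n-t$ coordinates, and let $E=\{v_i-e_i:i\in[t]\}$ for a uniform
$\mathbf e\in\mathcal E$.

An equality $v_i-e_i=v_{i'}-e'_{i'}$ forces $i=i'$ and $e_i=e_i'$. Therefore
\[
\Theta\leq\frac1{cV'}\Bigl(p^{-t}+\sum_{j=1}^{t-1}\binom tj
p^{-j}(V')^{1-j/t}q^{-c(n-t)/t}\Bigr)
\leq\frac1{cAtn}+\frac{2^t}{c}q^{-c(n-t)/t}\leq\frac1{4tn\ln q}.
\]
By Lemma~\ref{lem:janson}, some target is uncovered with probability at most
$q^{-tn}$. By Markov's inequality, there is a covering code of size at most
$2pq^n$. This gives
\begin{equation}\label{eq:small}
k_t(n,r,q)\leq\ksph(n,r,q)+t^{-1}\log_qn+O(1).
\end{equation}

\subsection{Large Orders}

\begin{proposition}\label{prop:large}
If $K\ln n\leq t\leq n/K$, then
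\[
k_t(n,r,q)\leq n-r-\frac1t\log_q\binom nr
+O\Bigl(\frac{\log n}t+\frac1{\log n}+e^{-\Omega(n/t)}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $w_0=\lceil2\log_q(2t)\rceil$. Let $N=n^3$ if $t\leq(\ln n)^3$, and let
$N=n^{2w_0+4}$ otherwise. Define
\[
a:=\Bigl(\frac1N\binom nr\Bigr)^{1/t},\qquad p:=\frac{q^{-r}}{a-1}.
\]
Note that $\log a$ is of order $n/t$.

Fix a target. For an $(n-r)$-set $I$, the subcubes $\{x:x_I=(v_i)_I\}$ have
size $q^r$, and any two are equal or disjoint. Let $\mathcal I$ be a family
containing a fraction $\beta$ of all $(n-r)$-sets, each giving at most $t'$
distinct subcubes. We specify $\mathcal I$ and $t'\in\{t-1,t\}$ below. To
sample $E$, choose a uniform $I\in\mathcal I$ and then a uniform point in each
distinct subcube. The target is covered if $E\subseteq C$.

Let $(I',E')$ be an independent copy, and let $j$ count the points of $E$ in
the subcubes of $I'$. Taking a product over these subcubes $B$ gives
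\[
\Exp\bigl[p^{-|E\cap E'|}\bigm|E,I'\bigr]
\leq\prod_B\bigl(1+(a-1)|E\cap B|\bigr)\leq a^j .
\]
Hence $\Theta\leq\Exp[a^j\ind_{\{j\geq1\}}]$. Given $I$ and $I'$ with
$|I'\setminus I|=w$, the points of $E$ fall into subcubes of $I'$
independently, each with probability at most $tq^{-w}$. Thus
\begin{equation}\label{eq:overlap}
\Exp\bigl[a^j\ind_{\{j\geq1\}}\bigm|I,I'\bigr]\leq(1+atq^{-w})^{t'}-1 .
\end{equation}

For each $I$, at most $\binom nw^2\leq n^{2w}$ sets $I'$ have a given $w$.
Choose a constant $\eta>0$ with
$\sum_{w\leq\eta n}\binom nw^2\leq\binom nr^{1/2}$. The right side of
\eqref{eq:overlap} is $e^{-\Omega(n)}$ for $w>\eta n$, and it is at most
$2^t+a^{t'}q^{-wt'/2}$ for $w>w_0$. Since
$\sum_{w\geq1}n^{2w}q^{-wt'/2}\leq1$, we obtain
\begin{equation}\label{eq:theta}
\Theta\leq\frac{e^{-\Omega(n)}}\beta+\frac{a^{t'-t}}{\beta N}+\Theta_0,
\qquad
\Theta_0\leq\frac{n^{2w_0+1}a^{t'-t}}{\beta N},
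\end{equation}
where $\Theta_0$ is the contribution of $w\leq w_0$. We claim that
$\Theta=O(n^{-3})$ for a suitable $\mathcal I$.

If $t>(\ln n)^3$, take all $(n-r)$-sets and apply \eqref{eq:theta}. Suppose
then that $t\leq(\ln n)^3$, so that $w_0=O(\log\log n)$ and
$a\geq e^{\Omega(n/\ln^3n)}$. If two rows differ in at most $(\ln n)^2$
coordinates, let $\mathcal I$ consist of the sets avoiding those coordinates.
Then $t'=t-1$ and $\beta=e^{-O(\ln^2n)}$, and \eqref{eq:theta} again suffices.

In the remaining case, take all $(n-r)$-sets. Given $w\leq w_0$, the set
$I\cap I'$ is a uniform $(n-r-w)$-set. It separates all rows except with
probability $t^2e^{-\Omega(\ln^2n)}\leq n^{-2w_0-1}$. When it does, each point
of $E$ can fall only into the subcube of its own row. For $w\geq1$, the left
side of \eqref{eq:overlap} is then at most
$(1+aq^{-w})^t\leq a^tq^{-wt/2}$. Consequently $\Theta_0\leq3/N$, which
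proves the claim.

By Lemma~\ref{lem:janson}, all targets are covered except with probability
$q^{tn}e^{-\Omega(n^3)}$. With probability at least $1/(n+1)$, we have
$|C|\leq(1+1/n)pq^n$. Hence some covering code satisfies
\[
|C|\leq\Bigl(1+\frac1n\Bigr)\frac a{a-1}\,N^{1/t}\,q^{n-r}\binom nr^{-1/t}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrestricted}]
Combine \eqref{eq:small}, Proposition~\ref{prop:large}, and \eqref{eq:sph}.
\end{proof}

\section{The Linear Case}\label{sec:linear}

\subsection{Small Orders}

\begin{proposition}\label{prop:linear-small}
If $t\leq(\ln n)^2$, then $\klin(n,r,q)\leq\ksph(n,r,q)+O(t+\log n)$.
\end{proposition}

\begin{proof}
Take $\mathcal E$ from Lemma~\ref{lem:family} and put
$m=\lfloor t^{-1}\log_q(|\mathcal E|/8)\rfloor$. Choose $H\in\F_q^{n\times m}$
and $S\in\F_q^{t\times m}$ independently and uniformly. Let $X$ count the
$\mathbf e\in\mathcal E$ with $\mathbf eH=S$, so that $\mu=\Exp X\geq8$. Two
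errors whose difference has rank $d$ are both counted with probability
$q^{-(t+d)m}$. For $d=t$ the two events are independent. For $1\leq d<t$, the
errors have the same image under some $U$ of rank $t-d$. Since
$V^{1/t}=O(q^m)$,
\[
\Var X\leq\mu\Bigl(1+\sum_{d=1}^{t-1}q^{t^2}V^{d/t}q^{-cn/t}q^{-dm}\Bigr)
\leq2\mu .
\]
Thus, for some $H$, the set $\mathcal U$ of matrices not of the form
$\mathbf eH$ has density at most $1/4$. This forces $\rank H=m$.

Identify $\F_q^{t\times m}$ with $\F_Q^m$, where $Q=q^t$, and put
$d=1+\lceil\log_Qm\rceil$. The density in Lemma~\ref{lem:kakeya} is at least
$(1+1/m)^{-m}>1/4$. Hence some $d$-dimensional $\F_Q$-subspace $Y$ has no
translate inside $\mathcal U$. The rows of all members of $Y$ lie in the
$\F_q$-span $Y_0$ of the rows of a basis of $Y$, and
$\dim Y_0\leq td\leq2t+\log_qm$. For every target $\mathbf v$, some
$\mathbf e\in\mathcal E$ satisfies $(\mathbf v-\mathbf e)H\in Y$. Therefore
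$C=\{x:xH\in Y_0\}$ has $R_t(C)\leq r$ and dimension at most $n-m+td$.
\end{proof}

\subsection{A Code for One Block}\label{subsec:block}

In this subsection and the next, $b,m,t$ are integers with
\begin{equation}\label{eq:range}
\eps\leq m/b\leq1-\eps,\qquad K\ln b\leq t\leq b/K,
\end{equation}
and $k=b-m$. For a subspace $D\leq\F_q^b$ and $U\subseteq[b]$, let $D(U)$ be
the space of words of $D$ that vanish on $U$.

\begin{definition}
Let $C\leq D\leq\F_q^b$. The \emph{order} of $D$ is $\dim D-\dim C$, and a
\emph{lift} of $D$ is a complement of $C$ in $D$. Given $L\leq\F_q^b$, we call
$D$ \emph{$(R,L)$-good} if it has two lifts $E,E'$, each with support of size
at most $R$, such that the sum $L+E+E'$ is direct.
\end{definition}

If $D$ is $(R,L)$-good, then so is every space between $C$ and $D$, as one
sees by intersecting the lifts with that space.

\begin{proposition}\label{prop:block}
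There are positive constants $c<1$, $A$, and $K$, depending only on $q$ and
$\eps$, such that under \eqref{eq:range} some $[b,k]_q$ code $C$ has the
following properties for every $L$ with $\dim L\leq cb$.
\begin{enumerate}
\item[(i)] Every $D\geq C$ of order at most $t$ is $(m,L)$-good.
\item[(ii)] Let $\tau,\ell$ be integers with $t/4\leq\tau\leq t$ and
$t\leq\ell\leq b/K$, and let $\nu$ be the largest integer with
\begin{equation}\label{eq:nu}
\binom b{m-\nu}\geq q^{\tau\nu+A\ell}.
\end{equation}
Then all but a fraction $q^{-ct\ell}$ of the spaces $D\geq C$ of order $\tau$
are $(m-\nu,L)$-good.
\end{enumerate}
\end{proposition}

In the proof, $K$ is chosen last, and $o(1)$ denotes a quantity that tends to
zero as $K\to\infty$, uniformly in the other parameters. Implied constants do
not depend on $A$ once $K$ is large in terms of $A$. Thus $\log b=o(t)$ and
$t,\ell=o(b)$. Put $\Phi=\log_q\binom bm$, so that $\Omega(b)\leq\Phi\leq b$.
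Since $0\leq\nu\leq b/\tau=o(b)$, maximality in \eqref{eq:nu} gives
\[
\tau\nu=\Phi+o(b).
\]
In particular, $\nu$ is of order $b/t$.

Choose $\delta>0$ so that at most $q^{\eps b/8}$ words have weight at most
$2\delta b$. Then choose constants $\xi,\gamma,\eta\in(0,1)$ with
\[
(1-\eps/2)^\delta\leq q^{-\xi},\qquad \xi b\leq\Phi/2,\qquad
\gamma=\xi/16,\qquad \sum_{w\leq\eta b}\binom bw^2\leq q^{\Phi/2}.
\]
The first condition yields the \emph{avoidance bound}. In a ground set of size
$b-o(b)$, at most a fraction $q^{-\xi b}$ of the subsets of a given size
$k+o(b)$ avoid a prescribed set of at least $\delta b$ points. The same bound
holds for the subsets that contain the prescribed set.

For an $[b,k]_q$ code $C$, let $Z(U)$ be the space of words of $C^\perp$
supported in $U$. Then $\dim Z(U)-\dim C(U)=|U|-k$. Call $C$ \emph{typical}
if it satisfies the following conditions.
\begin{enumerate}
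\item[(P1)] All nonzero words of $C$ and $C^\perp$ have weight greater than
$2\delta b$.
\item[(P2)] $\dim C(U)\cdot\dim Z(U)\leq2b$ for every $U\subseteq[b]$.
\item[(P3)] In every $D\geq C$ of order at most $t$, the words of weight at
most $2\delta b$ span a space of dimension less than $2t$.
\end{enumerate}
A uniform code is typical with probability $1-o(1)$. Indeed, (P1) follows
from a union bound over words of small weight. For the others, take $C$ to be
the left kernel of a uniform $b\times m$ matrix, which has rank $m$ with
probability $1-o(1)$. The two dimensions in (P2) are the left and right
nullities of its rows outside $U$. By \eqref{eq:rank}, (P2) fails with
probability $O(b2^bq^{-2b})$. If (P3) fails, some $2t$ independent words of
weight at most $2\delta b$ have syndromes of rank at most $t$. This has
probability at most $4q^{t\eps b/4-t(m-t)}$.

By (P3), every $D$ of order at most $t$ has an \emph{anchor}. This is a set
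$F$ with $|F|<2t$ such that all nonzero words of $D(F)$ have weight greater
than $2\delta b$. Any information set of the span in (P3) is an anchor.

\begin{lemma}\label{lem:information}
There is a constant $A_1$ with the following property. Let $C$ be typical, and
let $F\subseteq\Lambda\subseteq[b]$ with $|F|<2t$ and $|\Lambda|=b-o(b)$. Then
$C$ has at least $q^{-A_1t}\binom{|\Lambda|}k$ information sets $I$ with
$F\subseteq I\subseteq\Lambda$.
\end{lemma}

\begin{proof}
Put $m_0=|\Lambda|-k$. By (P1), $\dim C(F)=k-|F|$. Suppose that $F$ has been
extended to a set $X$ with $\dim C(X)=k-|X|=i\geq1$. Let $J$ be the support of
$C(X)$. Any point of $J\cap\Lambda$ extends $X$ by one more step. Applying
(P2) to the complement of $J$ gives $m-|J|+i\leq2b/i$. Together with (P1),
this gives
\[
|J\cap\Lambda|\geq\max\{\delta b,\ m_0+i-2b/i\}\geq(m_0+i)e^{-O(1/i)}.
\]
Multiply over $1\leq i\leq k-|F|$ and divide by $(k-|F|)!$. We obtain at least
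$b^{-O(1)}\binom{|\Lambda|-|F|}{k-|F|}\geq q^{-O(t)}\binom{|\Lambda|}k$
information sets.
\end{proof}

\subsection{Reserved Coordinates and Proof of Proposition~\ref{prop:block}}

Fix $\tau,\ell,\nu$ as in part (ii), and put
\[
u:=\min\{\ell,\lfloor\gamma\nu\rfloor\},\qquad N:=\lceil\ell/u\rceil .
\]
These parameters satisfy
\begin{equation}\label{eq:uN}
\tau u\leq\gamma b,\qquad\log(b/t)=o(u),\qquad N=o(\tau),\qquad
Nb\geq\tau\ell .
\end{equation}
A \emph{certificate} for a space $D$ of order $\tau$ is a list of
$(k+\nu)$-sets $U_1,\ldots,U_{2N}$ such that each $D(U_i)$ is a lift whose
nonzero words have weight greater than $\delta b$, and
\begin{equation}\label{eq:certificate}
\dim\bigl(Z(U_1)+\cdots+Z(U_{2N})\bigr)\geq2N(1-\gamma)\nu .
\end{equation}
Since $D(U_i)$ is a lift, $C(U_i)=0$ and $\dim Z(U_i)=\nu$.

\begin{lemma}\label{lem:certificate}
Let $C\leq D$ be a uniform pair of spaces of dimensions $k$ and $k+\tau$. If
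$A$ is large enough, the probability that $C$ is typical and $D$ has no
certificate is at most $q^{-t\ell/15}$.
\end{lemma}

\begin{proof}
Let $G\in\F_q^{(k+\tau)\times b}$ be uniform. Let its first $k$ rows span $C$,
and let all its rows span $D$. Conditioned on $G$ having full rank, which has
probability at least $1/2$, the pair is uniform. We write $G_U$ for the
columns indexed by $U$.

Put $j=\nu-u$, $\kappa=(k+\nu)/b$, and $p=\lceil j/\kappa\rceil$. A
\emph{batch} is a set of $p+2u$ coordinates. Reserve one batch if $N=1$, and
reserve $4N$ disjoint batches if $N>1$. Let $\Lambda$ be the set of remaining
coordinates. If $N>1$, then $p=O(u)$ and $Nu\leq2\ell$. In both cases,
$|\Lambda|=b-p-O(\ell)=b-o(b)$ and $k=\kappa|\Lambda|+O(\ell)$. Hence
\begin{equation}\label{eq:entropy}
\binom{|\Lambda|}k\binom pj\geq q^{-O(\ell)}\binom b{k+\nu}
\geq q^{\tau\nu+A\ell-O(\ell)}.
\end{equation}

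\emph{Step 1: the unreserved coordinates.}
Let $w_0$ be a large constant. Call $G_\Lambda$ \emph{regular} if there are a
set $F$ and a family $\mathcal I$ of at least
$\frac12q^{-A_1t}\binom{|\Lambda|}k$ information sets of size $k$, all
satisfying $F\subseteq I\subseteq\Lambda$, with the following properties.
\begin{enumerate}
\item[(R1)] If $y\neq0$ and $yG_F=0$, then $yG_\Lambda$ has weight greater
than $\delta b$.
\item[(R2)] If $I\in\mathcal I$, $Y\subseteq\Lambda\setminus I$, and
$|Y|\geq w_0$, then
$\rank G_{I\cup Y}\geq k+\min\{|Y|/2,(1-\gamma)\tau\}$.
\end{enumerate}
This event depends only on $G_\Lambda$. We show that, outside an event of
probability $q^{-\Omega(tb)}$, it holds whenever $G$ has full rank, $C$ is
typical, and $D$ has an anchor in $\Lambda$. The anchor gives (R1), and
Lemma~\ref{lem:information} supplies the information sets. It remains to
discard those that violate (R2), for which we need only consider
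$w_0\leq|Y|\leq2\tau$. We count independent witnesses, in the spirit of the
deletion method \cite{jr}.

Condition on the first $k$ rows, and fix $w\in[w_0,2\tau]$. For an information
set $I$ and a disjoint $w$-set $Y$, the space $Z(I\cup Y)$ has dimension $w$.
Pairing it with the last $\tau$ rows gives a uniform $\tau\times w$ matrix of
rank $\rank G_{I\cup Y}-k$. By \eqref{eq:rank}, $(I,Y)$ violates (R2) with
probability at most $4q^{-\gamma\tau w/2}$. These events are independent for
pairs whose spaces $Z(I\cup Y)$ have a direct sum.

Put $\beta=q^{-(A_1+1)t}$ and $d=\lfloor\gamma b/w\rfloor$. Suppose that at
least $\beta\binom{|\Lambda|}k$ information sets have a violation of size $w$.
We choose $d$ violating pairs successively, keeping the sum direct. At each
step, the sum so far contains at most $q^{\gamma b}$ words. A nonzero one can
lie in $Z(I\cup Y)$ only if $I$ contains all but at most $2t$ points of its
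support. By (P1) and the avoidance bound, these words exclude a fraction at
most $q^{(\gamma-\xi)b+o(b)}\leq\beta/2$ of all $k$-subsets of $\Lambda$. Thus
every step has at least $\frac\beta2\binom{|\Lambda|}k$ choices. On the other
hand, the expected number of such sequences is at most
$\bigl(4\binom{|\Lambda|}kb^wq^{-\gamma\tau w/2}\bigr)^d$. By Markov's
inequality, our supposition has probability at most
\[
\bigl(8\beta^{-1}b^wq^{-\gamma\tau w/2}\bigr)^d
\leq q^{-\gamma\tau wd/4}=q^{-\Omega(tb)},
\]
provided that $w_0$ is large. Since $2\tau\beta\leq\frac12q^{-A_1t}$, a union
bound over $w$ proves the assertion.

\emph{Step 2: the first $p$ columns of a batch.}
Condition on a regular $G_\Lambda$, and fix $F$ and $\mathcal I$. For
$I\in\mathcal I$, put $T_I=\{y:yG_I=0\}$, a space of dimension $\tau$. A column
$g$ \emph{matches} $I$ if $T_Ig=0$. We say that $I$ \emph{survives} if exactly
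$j$ of the first $p$ columns of the batch match it. By \eqref{eq:entropy}, the
number $X$ of survivors has mean
\begin{equation}\label{eq:mu}
\mu=|\mathcal I|\binom pjq^{-\tau j}(1-q^{-\tau})^{p-j}
\geq q^{\tau u+A\ell-O(\ell)}.
\end{equation}
Call $(I,I')$ \emph{near} if $|I'\setminus I|\leq2\tau$. Let $X_2$ count the
ordered near pairs of survivors, including those with $I=I'$.

We first bound $\Exp X_2$. Suppose that $w_0\leq w=|I'\setminus I|\leq2\tau$.
By (R2), $T_I\cap T_{I'}$ has codimension at least $w/4$ in $T_{I'}$. A column
that matches $I$ therefore matches $I'$ with probability at most
$\theta=q^{-w/4}$. A column that does not match $I$ matches $I'$ with
probability at most $2q^{-\tau}$. Since $\theta\geq q^{-\tau/2}$, the
probability that $I'$ survives, given that $I$ survives, is at most
\[
\sum_{i\geq0}\binom ji\binom{p-j}i\theta^{j-i}(2q^{-\tau})^i
\leq\theta^j\sum_{i\geq0}(2b^2q^{-\tau/2})^i\leq2\theta^j .
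\]
Using $bq^{-j/8}=O(b/j)=O(t)$, we conclude that
\begin{equation}\label{eq:X2}
\frac{\Exp X_2}\mu\leq b^{2w_0}+2\sum_w\binom bw^2q^{-jw/4}
\leq b^{2w_0}+2\exp(2bq^{-j/8})=q^{O(t)}.
\end{equation}

Next we bound the variances. Fix a near pair $(I_1,I_1')$ and put
$T=T_{I_1}+T_{I_1'}$. Whether both sets survive depends only on the
restrictions of the columns, viewed as linear forms, to $T$. The corresponding
event for a near pair $(I_2,I_2')$ is independent of this one unless
$T\cap(T_{I_2}+T_{I_2'})\neq0$. In that case, $I_2\cap I_2'$ avoids the
support of $yG_\Lambda$ for some nonzero $y\in T$. Every $y\in T$ annihilates
the columns in $I_1\cap I_1'\supseteq F$, so (R1) applies. By the avoidance
bound, there are at most $q^{\Phi-\xi b+o(b)}$ such near pairs.

If moreover $|I_1\setminus I_2|>4\tau$, apply (R2) to $I_2$ and
$Y=(I_1\cap I_1')\setminus I_2$. It gives $\dim(T\cap T_{I_2})\leq\gamma\tau$.
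Given the restrictions to $T$, the set $I_2$ then survives with probability at
most
\begin{equation}\label{eq:far}
2^pq^{-(1-\gamma)\tau j}\leq q^{-\Phi+2\gamma b+o(b)}.
\end{equation}
The conditional probabilities of these dependent pairs sum to at most $1$. The
near pairs with $|I_1\setminus I_2|\leq4\tau$ number $q^{O(t\log(b/t))}$, which
is $q^{o(\tau u)}$ by \eqref{eq:uN}. The same argument applies to diagonal
pairs alone. Hence
\[
\Var X_2\leq q^{o(\tau u)}\Exp X_2,\qquad\Var X\leq q^{o(\tau u)}\mu .
\]

Let $X_3$ count the ordered pairs of survivors that are not near and satisfy
$T_I\cap T_{I'}\neq0$ or $|I'\setminus I|\leq\eta b$. For each $I$, there are
at most $q^{\Phi-\xi b+o(b)}$ candidates for $I'$, by the avoidance bound and
the choice of $\eta$. By (R2), the bound \eqref{eq:far} applies to each of
them, given that $I$ survives. Thus $\Exp X_3\leq q^{-\xi b/2}\mu$.

By Chebyshev's and Markov's inequalities, except with probability
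$q^{-\tau u/2}$, we have $X\geq\mu/2$ and $X_2+X_3\leq q^{O(t)}\mu$. Tur\'an's
theorem then gives a family $\mathcal P$ of at least $X^2/(X_2+X_3)$ survivors
in which distinct members satisfy
\begin{equation}\label{eq:separated}
T_I\cap T_{I'}=0,\qquad|I'\setminus I|>\eta b .
\end{equation}
Since $t,u\leq\ell$, \eqref{eq:mu} gives $|\mathcal P|\geq2^uq^{\tau(u+3)}$
when $A$ is large.

\emph{Step 3: the last $2u$ columns of a batch.}
Expose these columns one at a time. Accept a column if it matches at least a
fraction $1/(2q^\tau)$ of the current family, and in that case keep only the
members it matches. Otherwise leave the family unchanged. The batch
\emph{succeeds} as soon as $u$ columns have been accepted.

Until then, the family has at least $q^{4\tau}$ members. By
\eqref{eq:separated}, a new column matches them pairwise independently. It is
therefore rejected with conditional probability at most
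$4q^{-3\tau}\leq q^{-2\tau}$. The probability of $u$ rejections is at most
$4^uq^{-2\tau u}$. Including Step~2, a batch fails with probability at most
$q^{-\tau u/3}$, independently of the other batches.

A successful batch ends with at least two sets $I$. For each, let $U$ consist
of $I$, its $j$ matching columns from Step~2, and the $u$ accepted columns.
Then $|U|=k+\nu$. When $G$ has full rank, $D(U)=T_IG$ is a lift, and (R1)
gives the required bound on its weights.

\emph{Step 4: the certificate.}
If $N=1$, take two sets $U_1,U_2$ from the single batch. By
\eqref{eq:separated}, $|U_1\cap U_2|\leq k-\eta b+\nu$, so
$\dim C(U_1\cap U_2)\geq\eta b/2$. Then (P2) gives
$\dim(Z(U_1)\cap Z(U_2))\leq4/\eta\leq\gamma\nu$, which proves
\eqref{eq:certificate}. Here $u=\ell$, so the failure probability is at most
$q^{-\tau\ell/3}$.

If $N>1$, at least $2N$ batches succeed, except with probability
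$16^Nq^{-2N\tau u/3}\leq q^{-\tau\ell/3}$. Take one set from each of $2N$
successful batches. No nonzero dual word is supported in an information set.
Hence every nonzero word of $Z(U_i)$ is nonzero somewhere on its own batch,
and the sum in \eqref{eq:certificate} is direct.

Finally, the event in the lemma is invariant under coordinate permutations. A
random permutation moves a given anchor into $\Lambda$ with probability at
least $4^{-t}$. The probability of the event is therefore at most
$2\cdot4^t(q^{-\Omega(tb)}+q^{-\tau\ell/3})\leq q^{-t\ell/15}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
There are at most $b^2$ pairs $(\tau,\ell)$. By Lemma~\ref{lem:certificate}
and Markov's inequality, there is a typical $C$ such that, for every pair, at
most a fraction $q^{-t\ell/20}$ of the spaces of order $\tau$ have no
certificate. Fix this $C$, and let $\dim L\leq\gamma b$.

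For (i), let $F$ be an anchor of $D$. Every information set $I\supseteq F$
gives a lift $D(I)$ with support of size at most $m$. If this lift meets a
space $L'$ nontrivially, then $I$ avoids the support of a word of $L'$ of
weight greater than $2\delta b$. For $\dim L'\leq\gamma b+t$, this excludes a
fraction at most $|L'|q^{-\xi b}<q^{-A_1t}$ of all $k$-sets. By
Lemma~\ref{lem:information}, we can choose first $E$ with $L'=L$, and then
$E'$ with $L'=L+E$.

For (ii), let $D=C+\Row(\mathbf v)$ for a uniform
$\mathbf v\in\F_q^{\tau\times b}$. It has order $\tau$ with probability at
least $1/2$, and is then uniform. Suppose that $D$ has a certificate but is
not $(m-\nu,L)$-good. For each $i\leq N$, after possibly exchanging $U_{2i-1}$
and $U_{2i}$, there are
\[
x_i\in D(U_{2i-1}),\qquad0\neq x_i'\in D(U_{2i}),\qquad
f_i:=x_i+x_i'\in L .
\]
For some $y_i\in\F_q^\tau$, the word $x_i$ is the unique member of
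$y_i\mathbf v+C$ that vanishes on $U_{2i-1}$.

Fix the triples $(y_i,f_i,U_{2i-1})$, in at most $q^{(\Phi+\gamma b+o(b))N}$
ways, and condition on the words $y_i\mathbf v$. This determines the words
$x_i'$. Each must have weight greater than $\delta b$ and vanish on $U_{2i}$,
which leaves at most $q^{(\Phi-\xi b+o(b))N}$ choices for the sets $U_{2i}$.
Since $D=C+D(U_i)$, all rows of $\mathbf v$ must be orthogonal to every
$Z(U_i)$. After a change of row basis, at least $\tau-N$ rows are still
uniform and independent. By \eqref{eq:uN} and \eqref{eq:certificate}, this
orthogonality has conditional probability at most
\[
q^{-2N(\tau-N)(1-\gamma)\nu}\leq q^{(-2\Phi+2\gamma b+o(b))N}.
\]
The product of the three bounds is
$q^{(3\gamma-\xi+o(1))bN}\leq q^{-\xi\tau\ell/2}$. Adding the spaces without a
certificate proves (ii) for a sufficiently small $c\leq\gamma$.
\end{proof}

\subsection{Joining the Blocks}

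We now fix the constants $c,A,K$ of Proposition~\ref{prop:block}. For a block
of length $b$, put
\[
\sigma=\Bigl\lfloor\frac1t\log_q\binom b{\lfloor\rho b\rfloor}\Bigr\rfloor,
\qquad m=m(b)=\lfloor\rho b\rfloor+\sigma .
\]
Let $\Gamma\in\F_q^{b\times m}$ be a parity-check matrix of the code in that
proposition. Fix $\alpha=\alpha(q,\rho)>0$ such that $\sigma\geq6\alpha b/t$
whenever $b/t$ is large. The next lemma records the cost of syndrome rows that
are not random and the saving from rows that are dependent.

\begin{lemma}\label{lem:trial}
There is $B=B(q,\rho)\geq10$ such that, for every $K_1\geq1$, there are
constants $A_2,K_2$ with the following property. Let
$K\ln b\leq t\leq b/K_2$, let $Bb\leq x\leq5Bb$, and let $\dim L\leq cb$. Let
$S\in\F_q^{t\times m}$ have $s$ fixed rows and $t-s$ independent uniform rows,
and put $s'=t-\rank S$. With probability at least $1-q^{-K_1t^2}$, there are
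matrices $\mathbf f,\mathbf f'$ of rank $t-s'$ such that
$\mathbf f\Gamma=\mathbf f'\Gamma=S$, the sum
$L+\Row(\mathbf f)+\Row(\mathbf f')$ is direct, and
\begin{equation}\label{eq:trial}
\wt(\mathbf f),\ \wt(\mathbf f')\leq
\rho b+A_2+\frac\alpha{t^2}\bigl(xs-(x+b)s'\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\{y:y\Gamma\in\Row(S)\}$. Each lift of $D$ is the row space of a
solution of $\mathbf f\Gamma=S$. Let the fixed rows have rank $s_1$, and put
$s_0=s-s_1$ and $\pi=q^{-(K_1+1)t^2}$. Applying \eqref{eq:rank} modulo the
fixed rows shows that $s'-s_0\leq(K_1+1)t^2/(m-t)$, except with probability
$4\pi$. In that case, replacing $s'$ by $s_0$ changes the right side of
\eqref{eq:trial} by $O(BK_1)$. Also, $xs-(x+b)s_0\geq b(Bs_1-s_0)$. It
therefore suffices to show that, except with probability $5\pi$, the space $D$
is $(R,L)$-good for some
\begin{equation}\label{eq:R}
R\leq\rho b+O(K_1)+\frac{\alpha b}{t^2}(Bs_1-s_0).
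\end{equation}

Put $c_1=c/(2K)$. If $s_1>c_1t$, take $R=m\leq\rho b+b/t$ and use
Proposition~\ref{prop:block}(i). Then \eqref{eq:R} holds once
$\alpha(Bc_1-1)\geq1$.

Suppose that $s_1\leq c_1t$, and put
\[
\ell=\Bigl\lceil\frac{(K_1+1)t^2+s_1b}{ct}\Bigr\rceil .
\]
For large $K_2$ we have $t\leq\ell\leq b/K$. Delete $s_0$ redundant fixed rows
from $S$. If necessary, append new uniform rows so that the resulting matrix
$S^*$ has $\max\{t-s_0,\lceil t/2\rceil\}$ rows. Its row space contains that
of $S$, and its law is at most $q^{s_1b}$ times the uniform law.

A uniform matrix of this size has rank less than $t/4$ with probability at
most $4q^{-t(m-t)/4}\leq4q^{-ct\ell}$. Given its rank, its row space is
uniform. We now apply Proposition~\ref{prop:block}(ii) to the preimage of
$\Row(S^*)$, which contains $D$. Except with probability
$5q^{s_1b-ct\ell}\leq5\pi$, we have $\tau:=\rank S^*\geq t/4$, and $D$ is
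$(m-\nu,L)$-good, where $\nu$ is defined by \eqref{eq:nu}.

Put $z=\nu+1-\sigma$. Maximality of $\nu$ gives
\[
t\sigma-O(|z|)\leq\log_q\binom b{\lfloor\rho b\rfloor-z}
<\tau(\sigma+z)+A\ell .
\]
Thus $\lambda z>(t-\tau)\sigma-A\ell$ for some $\lambda\in[t/8,2t]$. Since
$t-\tau\geq\min\{s_0,\lfloor t/2\rfloor\}\geq s_0/3$, it follows that
\[
m-\nu=\lfloor\rho b\rfloor+1-z
\leq\rho b+1-\frac{\alpha bs_0}{t^2}+\frac{8A\ell}t .
\]
Finally, $\ell/t=O(K_1)+s_1b/(ct^2)$. Hence \eqref{eq:R} holds once
$\alpha B\geq8A/c$. Neither condition on $B$ involves $K_1$.
\end{proof}

\begin{proposition}\label{prop:chain}
If $t\geq K\ln n$ and $n/t$ is sufficiently large, there is a linear code of
length $n$ with
\[
R_t(C)\leq\rho n+O(\log(n/t)),\qquad
n-\dim C\geq\rho n+\frac{nh(\rho)}t-O(\log(n/t)).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:trial} with $K_1=100B/c$. Let $x_0=K_3t$ for a large
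integer constant $K_3$, and assume that $n\geq x_0$. Define
\[
g=\lceil2B\ln(1+n/x_0)\rceil,\qquad
x_i=\lfloor x_0(1+n/x_0)^{i/g}\rfloor,\qquad
M_i=\Bigl\lfloor\frac{cx_i}{10Bt}\Bigr\rfloor .
\]
The blocks have lengths $b_i=x_i-x_{i-1}$. The first $i$ blocks have total
length $n_i=x_i-x_0$, and $n_g=n$. For large $K_3$, we have
$Bb_i\leq x_{i-1}\leq5Bb_i$ and $b_i\geq K_2t$, as well as
\begin{equation}\label{eq:M}
2tM_{i-1}\leq cb_i,\qquad M_i\leq\tfrac32M_{i-1},\qquad
x_i\leq20BtM_{i-1}/c .
\end{equation}

In a list $\mathbf e_1,\mathbf e_2,\ldots$ of matrices with $t$ rows, the
\emph{deficiency} $s_a$ of $\mathbf e_a$ is $t$ minus its rank modulo the rows
of the earlier matrices. We prove the following statement by induction on $i$.

\emph{There is a matrix $H_i$ of full column rank, with $n_i$ rows and
$m(b_1)+\cdots+m(b_i)$ columns, such that every equation $\mathbf eH_i=S$ with
$t$ rows has a list of $M_i$ solutions satisfying}
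\begin{equation}\label{eq:invariant}
\wt(\mathbf e_a)\leq\rho n_i+A_2i+\frac\alpha{t^2}(x_0t-x_is_a)
\qquad(1\leq a\leq M_i).
\end{equation}

For $i=0$, take $M_0$ copies of the matrix with no columns. Each has
deficiency $t$, so \eqref{eq:invariant} holds. For the inductive step, let
$\Gamma$ be the matrix for length $b_i$, choose $W$ uniformly, and put
\[
H_i=\begin{pmatrix}H_{i-1}&W\\0&\Gamma\end{pmatrix}.
\]
Fix a syndrome matrix $(S'\mid S'')$. Let $\mathbf e_1,\ldots,\mathbf e_M$ be
the list for $S'$, where $M=M_{i-1}$. This list does not depend on $W$.

We process its members in order. At step $a$, let $L\leq\F_q^{b_i}$ be spanned
by the rows of all matrices $\mathbf f,\mathbf f'$ chosen at earlier steps. By
\eqref{eq:M}, $\dim L\leq cb_i$. We make all choices by a fixed rule, so that
$L$ is determined by $\mathbf e_1W,\ldots,\mathbf e_{a-1}W$. Condition on these
matrices. After invertible row operations, $S''-\mathbf e_aW$ has $s_a$ fixed
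rows and $t-s_a$ independent uniform rows. Row operations affect neither
weights nor row spaces, so Lemma~\ref{lem:trial} applies with $x=x_{i-1}$.

With conditional probability at least $1-q^{-K_1t^2}$, the lemma supplies
$\mathbf f$ and $\mathbf f'$. We then append $(\mathbf e_a\mid\mathbf f)$ and
$(\mathbf e_a\mid\mathbf f')$ to the new list. Both are solutions for
$(S'\mid S'')$. Projection to the last block shows that their deficiencies are
at most $s'=t-\rank(S''-\mathbf e_aW)$. When we add \eqref{eq:trial} to the
induction hypothesis, the terms $x_{i-1}s_a$ cancel. This gives
\eqref{eq:invariant} for both new solutions.

If at most $M/4$ steps fail, the new list has at least $3M/2\geq M_i$ members.
There are at most $q^{tx_i}$ syndrome matrices. By \eqref{eq:M}, the
probability that more than $M/4$ steps fail for one of them is at most
\[
q^{tx_i}\,2^Mq^{-K_1t^2M/4}\leq2^Mq^{-5Bt^2M/c}<1 .
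\]
Hence a suitable $W$ exists, and the induction is complete.

Let $C$ be the left kernel of $H_g$. By \eqref{eq:invariant},
$R_t(C)\leq\rho n+A_2g+\alpha K_3$. Since $\log b_i=O(t)$, we have
$m(b_i)\geq\rho b_i+b_ih(\rho)/t-O(1)$. Summing over the $g=O(\log(n/t))$
blocks proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
If $t<K\ln n$, Proposition~\ref{prop:linear-small} gives the error
$O(\log n)=O(\log(2+n/t))$. Otherwise, apply Proposition~\ref{prop:chain} at
length $n'=n-\lceil A_3\log(n/t)\rceil$. For a large constant $A_3$, the
resulting code $C$ has $R_t(C)\leq\rho n$. The code $C\times\F_q^{n-n'}$ has
the same covering radius and redundancy. Its dimension is at most
\[
n-\rho n-\frac{nh(\rho)}t+O(\log(n/t))\leq\ksph(n,r,q)+O(\log(n/t)),
\]
where the inequality follows from \eqref{eq:sph}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

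At every fixed relative radius, the sphere-covering bound describes optimal
generalized covering codes up to a logarithmic additive error over the whole
hierarchy of orders, with or without linearity. For unrestricted codes with
$t/\log n\to\infty$ and $t/n\to0$, it gives the asymptotic number of codewords.

It remains open whether linear codes always attain the error
$t^{-1}\log_qn+O(1)$. Our construction loses a bounded number of dimensions in
each of $O(\log(n/t))$ blocks, and we do not know how to pay this cost only
once. It would also be interesting to decide whether the term $t^{-1}\log_qn$
in Theorem~\ref{thm:unrestricted} is necessary, and whether its $o(1)$
conclusion persists when $t$ is proportional to $n$.

\end{document}
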